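# A short proof of the $L^p$ estimate for $\bar\partial$ on the Hartogs triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan Zhang proved that $\bar\partial$ has a solution operator on the Hartogs triangle that is bounded on $L^p$ for $4\le p<\infty$. We give a short, self-contained proof, with one operator for all $2<p<\infty$. We solve the two scalar equations separately by Cauchy transforms and glue the solutions with the Bergman projection of the disc. The data are never extended or approximated, and the weight is handled by the triangle inequality. The method also covers $1\le p\le2$ and reproves Zhang's weighted theorem on product domains.

## 1. Introduction

Let $\mathbb H=\{z\in\mathbb C^2:|z_1|<|z_2|<1\}$. For $f=\sum f_j\,d\bar z_j$ put $\|f\|_p=\sum\|f_j\|_p$. Derivatives are taken in the sense of distributions.

**Theorem A.** *There is a linear operator $T$, independent of $p$, such that for every $2<p<\infty$ and every $\bar\partial$-closed $(0,1)$-form $f\in L^p(\mathbb H)$,*
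$$\bar\partial Tf=f,\qquad \|Tf\|_p\le C_p\|f\|_p .$$
*For $p\ge4$ one can take $C_p=16p$.*

The case $4\le p<\infty$, with an unspecified constant, is the main theorem of Zhang [Z, Theorem 1.2].

### Earlier proofs

Chen and McNeal [CM] obtained $L^p$ estimates on $\mathbb H$ under extra hypotheses on $f$. I know of two proofs without such hypotheses. Following [MM, CS2], both begin by pulling $f$ back to the product of a disc and a punctured disc, as we do.

* **Zhang [Z]** treats $p\ge 4$. The proof shows that the pulled-back form stays closed across the puncture. It then applies a weighted estimate on product domains, which rests on Muckenhoupt theory and the several-variable kernel estimates of Dong, Pan and Zhang [DPZ].

* **Khanh and Nguyen [KN]** treat $1<p<\infty$, with an operator chosen for each $p$, and also rational Hartogs triangles. Theirs is the simplest earlier proof I know. It uses the bidisc formula $S_1h_1+P_1S_2h_2$, where $S$ is the canonical solution operator of the disc and $P$ is its Bergman projection. Besides the $L^p$ bound for $P$, it needs:
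  1. a lemma extending closed forms across the puncture;
  2. the homotopy identity $S\bar\partial=I-P$ for smooth functions, and the density of smooth closed forms in a weighted space;
  3. weighted bounds for $S$, derived in an appendix from a multi-parameter Schur test.

Formulas of this shape appear earlier in Chakrabarti–Shaw [CS1] and Li [L]; see also Yao–Zhang [YZ]. Our operator is a variant of them, and I claim no novelty for its shape.

### What is new

The proof below needs none of steps 1–3. Lemma 1 verifies the equation directly for integrable data, with an *arbitrary* open set as second factor. This removes steps 1 and 2. Step 3 is replaced by the one-line inequality (1).

Section 2 is the entire proof of Theorem A, including the classical bound for $P$. It assumes only the Hölder and Young inequalities, Fubini's theorem and basic distribution theory, including Weyl's lemma and the fundamental solution of $\bar\partial$.

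The remaining sections are not needed for Theorem A. Section 3 recovers [KN, Theorem 1.1] and adds the endpoint $p=1$, which to my knowledge is new. Section 4 derives Zhang's weighted theorem [Z, Theorem 1.1] from Lemma 1, without the kernels of [DPZ].

**Notation.** $\Delta$ is the unit disc, $\Delta^*=\Delta\setminus\{0\}$, $dA=dx\,dy/\pi$ and $p'=p/(p-1)$. A subscript $j$ on a one-variable operator, including $\bar\partial$, means that it acts in the $j$-th variable.

## 2. Proof of Theorem A

Let $D\subset\mathbb C$ be a bounded domain. Call $Pv(z)=\int_DK(z,\zeta)v(\zeta)\,dA(\zeta)$ a *reproducing operator* if

* $K$ is continuous, holomorphic in $z$, and bounded on $E\times D$ for each compact $E\subset D$;
* $Pv=v$ for every holomorphic $v\in L^1(D)$.

Theorem A uses the next lemma only for $D=\Delta$ and $U=\Delta^*$.

**Lemma 1 (gluing).** *Let $P$ be a reproducing operator on $D$, and let $U\subset\mathbb C^{d-1}$ be open. Let $a,b$ be integrable on $D\times E$ for each compact $E\subset U$. Suppose that on $D\times U$*
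$$\bar\partial_1a=h_1,\qquad \bar\partial_2b=h_2,\qquad \bar\partial_2h_1=\bar\partial_1h_2 .$$
*Then $u=a-P_1(a-b)$ satisfies $\bar\partial_1u=h_1$ and $\bar\partial_2u=h_2$.*

*Proof.* Put $v=a-b$. The function $P_1v$ is locally integrable and holomorphic in $w_1$, so $\bar\partial_1u=h_1$. Since also $u=b+(v-P_1v)$, it remains to show that $\bar\partial_2(v-P_1v)=0$.

For $\varphi\in C_c^\infty(U)$ define $V\in L^1(D)$ by
$$V(w_1)=\int_Uv(w_1,w')\,\bar\partial_2\varphi(w')\,dw' ,$$
where $dw'$ is Lebesgue measure. We have $\bar\partial_1\bar\partial_2v=\bar\partial_2h_1-\bar\partial_1h_2=0$, so $V$ is holomorphic by Weyl's lemma. By Fubini's theorem, for almost every $w_1$,
$$\int_U(v-P_1v)(w_1,w')\,\bar\partial_2\varphi(w')\,dw'=V(w_1)-PV(w_1)=0 .$$
Thus $\bar\partial_2(v-P_1v)$ vanishes on all product test functions $\eta(w_1)\varphi(w')$, and so it is zero. ∎

The Cauchy transform
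$$\mathcal Cg(w)=\int_\Delta \frac{g(\zeta)}{w-\zeta}\,dA(\zeta)$$
satisfies $\bar\partial\,\mathcal Cg=g$ for $g\in L^1(\Delta)$. Since $\int_{|\zeta|<2}|\zeta|^{-1}dA=4$, Young's inequality shows that the kernel $|w-\zeta|^{-1}$, and hence $\mathcal C$, has norm at most $4$ on every $L^p(\Delta)$.

**Lemma 2 (the weight).** *Let $2<p<\infty$ and $0\le s\le1$. If $|w|^sg\in L^p(\Delta)$, then $g\in L^1(\Delta)$ and*
$$\big\||w|^s\,\mathcal Cg\big\|_p\le\Big(4+\frac2{2-p'}\Big)\big\||w|^sg\big\|_p .$$

*Proof.* By the triangle inequality, $|w/\zeta|^s\le\max(1,|w/\zeta|)\le1+|w-\zeta|/|\zeta|$. That is,
$$\Big|\frac w\zeta\Big|^s\frac1{|w-\zeta|}\le\frac1{|w-\zeta|}+\frac1{|\zeta|}.\tag{1}$$
With $\tilde g(\zeta)=|\zeta|^s|g(\zeta)|$ this gives
$$|w|^s|\mathcal Cg(w)|\le\int_\Delta\frac{\tilde g(\zeta)}{|w-\zeta|}\,dA(\zeta)+\int_\Delta\frac{\tilde g(\zeta)}{|\zeta|}\,dA(\zeta).$$
The first term has $L^p$ norm at most $4\|\tilde g\|_p$. The second is a constant that dominates $\|g\|_1$. By Hölder's inequality it is at most $\frac2{2-p'}\|\tilde g\|_p$, because $\int_\Delta|\zeta|^{-p'}dA=\frac2{2-p'}\ge1$. ∎

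The last lemma is classical. We include the argument of Forelli and Rudin [FR] for completeness.

**Lemma 3.** *The Bergman projection $P$ of $\Delta$, with kernel $K(z,\zeta)=(1-z\bar\zeta)^{-2}$, is a reproducing operator. Its norm on $L^p(\Delta)$ is at most $pp'$ for $1<p<\infty$.*

*Proof.* For the reproducing property, expand $K=\sum_{j\ge0}(j+1)z^j\bar\zeta^j$ and integrate in polar coordinates.

Write $x=1-|z|^2$ and $y=1-|\zeta|^2$. By Parseval's identity, the mean of $|K|$ over $\arg\zeta$ is $(1-|z\zeta|^2)^{-1}\le1/\max(x,y)$. So for $\varepsilon\in\{1/p,1/p'\}$,
$$\int_\Delta|K|\,y^{-\varepsilon}\,dA(\zeta)\le\int_0^\infty\frac{y^{-\varepsilon}\,dy}{\max(x,y)}=pp'\,x^{-\varepsilon}.\tag{2}$$
Hölder's inequality and (2) with $\varepsilon=1/p$ give
$$|Pv(z)|^p\le(pp')^{p-1}x^{-1/p'}\int_\Delta|K|\,y^{1/p'}|v(\zeta)|^p\,dA(\zeta).$$
Integrate in $z$, using (2) with $\varepsilon=1/p'$ and with $z,\zeta$ exchanged. The result is $\|Pv\|_p^p\le(pp')^p\|v\|_p^p$. ∎

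**Proof of Theorem A.** The map $\psi(w)=(w_1w_2,w_2)$ is a biholomorphism from $\Delta\times\Delta^*$ onto $\mathbb H$, with real Jacobian $|w_2|^2$. So pull-back by $\psi$ commutes with $\bar\partial$, and it maps functions in $L^p(\mathbb H)$ isometrically onto $X=L^p(\Delta\times\Delta^*,|w_2|^2)$. The form $h=\psi^*f$ is closed on $\Delta\times\Delta^*$, and its coefficients
$$h_1=\bar w_2\,(f_1\circ\psi),\qquad h_2=\bar w_1\,(f_1\circ\psi)+f_2\circ\psi$$
satisfy $\|h_j\|_X\le\|f\|_p$. Define
$$a=\mathcal C_1h_1,\qquad b=\mathcal C_2h_2,\qquad u=a-P_1(a-b),\qquad Tf=u\circ\psi^{-1}.$$

Apply the one-variable bounds on slices. The weight does not depend on $w_1$, so $\mathcal C_1$ and $P_1$ have norms at most $4$ and $pp'$ on $X$. By Lemma 2 with $s=2/p$, the norm of $\mathcal C_2$ on $X$ is at most $4+\frac2{2-p'}$. Hence $a,b\in X$ and
$$\|Tf\|_p=\|u\|_X\le\Big[4+pp'\Big(8+\frac2{2-p'}\Big)\Big]\|f\|_p .$$
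For $p\ge4$ we have $p'\le4/3$, and the bracket is at most $4+44p/3\le16p$.

Functions in $X$ are integrable on $\Delta\times E$ for compact $E\subset\Delta^*$. Also $\bar\partial_1a=h_1$ and $\bar\partial_2b=h_2$, by Fubini's theorem. Lemma 1 gives $\bar\partial u=h$, that is, $\bar\partial Tf=f$. ∎

**Remark (optimality).** As Zhang showed with a Kerzman-type example, no gain of integrability is possible. Given $p<q<\infty$, put $g=(1-z_2)^{-2/q}$. The form $f=g\,d\bar z_1$ is closed and lies in $L^p(\mathbb H)$. If $u\in L^q(\mathbb H)$ solved $\bar\partial u=f$, then $u-g\bar z_1$ would be holomorphic, so
$$\int_{|z_1|<|z_2|}z_1u\,dA(z_1)=\tfrac12|z_2|^4g(z_2)\quad\text{for a.e. }z_2 .$$
Hölder's inequality would then give $g\in L^q(\{\frac12<|z_2|<1\})$, which is false.

## 3. All finite exponents and rational triangles

For coprime positive integers $m,n$, let $\mathbb H_{m/n}=\{|z_1|^m<|z_2|^n<1\}$. The case $m=n=1$ is $\mathbb H$.

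**Theorem B.** *For each $1\le p<\infty$ there is a bounded linear operator $T_p:L^p_{(0,1)}(\mathbb H_{m/n})\to L^p(\mathbb H_{m/n})$ with $\bar\partial T_pf=f$ whenever $\bar\partial f=0$.*

The covering and averaging below are as in [KN]. Conjugating a solution operator by a power of $w$ is also a known device [R, KN].

*Proof.* Put $N=m+n-1$. The map $\psi(w)=(w_1w_2^n,w_2^m)$ is an unbranched $m$-sheeted holomorphic covering $\Delta\times\Delta^*\to\mathbb H_{m/n}$. It has bounded derivatives and real Jacobian $m^2|w_2|^{2N}$. So the coefficients of $h=\psi^*f$ have norm at most $C\|f\|_p$ in $X=L^p(\Delta\times\Delta^*,|w_2|^{2N})$.

*The weight.* Let $k=\lfloor2N/p\rfloor$ if $p\ge2$ and $k=\lceil2N/p\rceil$ if $p<2$. Put $s=2N/p-k$. If $|w|^sg\in L^p(\Delta)$, then $g\in L^1(\Delta)$ and
$$\big\||w|^s\,\mathcal Cg\big\|_p\le C\big\||w|^sg\big\|_p .\tag{3}$$
For $p>2$ this is Lemma 2. For $p=2$ we have $s=0$. For $p<2$ we have $-1<s\le0$. Then (1), with exponent $-s$ and with $w,\zeta$ exchanged, bounds $|w/\zeta|^s|w-\zeta|^{-1}$ by $|w-\zeta|^{-1}+|w|^{-1}$. This gives (3), because $|w|^{-1}\in L^p(\Delta)$.

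*The projection.* For $p>1$ take $P$ from Lemma 3. For $p=1$ use instead the Forelli–Rudin kernel
$$K(z,\zeta)=\frac{2(1-|\zeta|^2)}{(1-z\bar\zeta)^3}=(1-|\zeta|^2)\sum_{j\ge0}(j+1)(j+2)z^j\bar\zeta^j .$$
Polar coordinates again show that it is reproducing. With $x,y$ as in Lemma 3, we have $|1-z\bar\zeta|\ge\frac12\max(x,y)$. The circle mean computed there gives
$$\int_\Delta|K|\,dA(z)\le\int_0^\infty\frac{4y\,dx}{\max(x,y)^2}=8 .$$
So this $P$ is bounded on $L^1(\Delta)$.

*The solution.* Put
$$a=\mathcal C_1h_1,\qquad b=w_2^{-k}\,\mathcal C_2(w_2^kh_2),\qquad u=a-P_1(a-b),\qquad T_pf(z)=\frac1m\sum_{\psi(w)=z}u(w).$$
By (3) and the bounds for $\mathcal C_1$ and $P_1$, we have $\|u\|_X\le C\|f\|_p$. Changing variables gives $\|T_pf\|_p\le C\|f\|_p$.

Suppose $f$ is closed. Since $w_2^{-k}$ is holomorphic on $\Delta^*$, we have $\bar\partial_2b=h_2$, and Lemma 1 gives $\bar\partial u=h$. Each local inverse $\sigma$ of $\psi$ then satisfies $\bar\partial(u\circ\sigma)=\sigma^*\psi^*f=f$. Averaging gives $\bar\partial T_pf=f$. ∎

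## 4. The weighted theorem on product domains

Let $\Omega=D_1\times\dots\times D_d$, where each $D_j\subset\mathbb C$ is a bounded domain with $C^2$ boundary, and let $1<p<\infty$. Weights are positive and finite almost everywhere. A weight $\omega$ on $\mathbb C$ is in $A_p$ if its $A_p$ constant
$$\sup_{\text{discs }B}\Big(\frac1{|B|}\int_B\omega\Big)\Big(\frac1{|B|}\int_B\omega^{1-p'}\Big)^{p-1}$$
is finite. A weight $\mu$ on $\mathbb C^d$ is in $A_p^*$ if almost all its one-variable coordinate slices have $A_p$ constants at most some finite number $A_p^*(\mu)$.

**Theorem C** ([Z, Theorem 1.1]). *There is a linear operator $T_c$, independent of $p$ and $\mu$, such that for $\mu\in A_p^*$ and all $(0,1)$-forms $f\in L^p(\Omega,\mu)$,*
$$\|T_cf\|_{L^p(\Omega,\mu)}\le C\big(\Omega,p,A_p^*(\mu)\big)\,\|f\|_{L^p(\Omega,\mu)} .$$
*If $f$ is closed, then $\bar\partial T_cf=f$. For closed $f\in L^2(\Omega)$, $T_cf$ is the canonical solution.*

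Let $D$ be a bounded $C^2$ planar domain and $\delta=\operatorname{dist}(\cdot,\partial D)$. Let $\mathcal C$ be its Cauchy transform and $P$ its Bergman projection, with kernel $K$ relative to $dA$. Let $G$ be its Green function, normalized so that $G(z,\zeta)+\log|z-\zeta|$ is smooth on $D\times D$. We use three classical one-variable facts.

* *Muckenhoupt's theorem* [S, Chapter V]. If $\omega\in A_p$, the Hardy–Littlewood maximal operator $M$ is bounded on $L^p(\omega)$ and on $L^{p'}(\omega^{1-p'})$. The bounds depend only on $p$ and the $A_p$ constant.
* *The Green function bound* [CZ, Theorem 6.23]. We have $0\le G(z,\zeta)\le C\delta(z)\delta(\zeta)|z-\zeta|^{-2}$.
* *The Bergman–Schiffer formula* [B]. For $z\ne\zeta$ we have $K=-2\,\partial_z\partial_{\bar\zeta}G$.

The next lemma is of Békollé–Bonami type [BB]. The idea of dominating $P$ by averages comes from the dyadic approach of [PR].

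**Lemma 4.** *$P$ is a reproducing operator. For $\omega\in A_p$, both $P$ and $\mathcal C$ are bounded on $L^p(D,\omega)$, with bounds depending only on $D$, $p$ and the $A_p$ constant.*

*Proof. Kernel bound.* We first show that
$$|K(z,\zeta)|\le C\rho^{-2},\qquad\text{where }\rho=|z-\zeta|+\delta(z)+\delta(\zeta).\tag{4}$$
Suppose $2|z-\zeta|\ge\delta(z)+\delta(\zeta)$. On $B(z,\delta(z)/4)\times B(\zeta,\delta(\zeta)/4)$, the function $G$ is harmonic in each variable and at most $C\delta(z)\delta(\zeta)|z-\zeta|^{-2}$. Interior gradient estimates give
$$|\partial_zG(z,\zeta)|\le C\delta(\zeta)|z-\zeta|^{-2},\qquad|K(z,\zeta)|\le C|z-\zeta|^{-2}.\tag{5}$$
This proves (4) in this case, which includes all $\zeta$ with $\delta(\zeta)\le\delta(z)/3$. The maximum principle in $\zeta$ now gives $|K|\le C\delta(z)^{-2}$ everywhere, and by symmetry $|K|\le C\delta(\zeta)^{-2}$. These two bounds prove (4) in the remaining case.

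*Reproduction.* Fix $z$. Since $2\partial_zG-(\zeta-z)^{-1}$ is smooth, every $\Phi\in C_c^\infty(D)$ satisfies
$$\Phi(z)-P\Phi(z)=-2\int_D\partial_zG(z,\zeta)\,\bar\partial\Phi(\zeta)\,dA(\zeta).$$
Let $F\in L^1(D)$ be holomorphic. Take $\Phi=\chi_\varepsilon F$, where $\chi_\varepsilon\in C_c^\infty(D)$, $0\le\chi_\varepsilon\le1$, $\chi_\varepsilon=1$ on $\{\delta>\varepsilon\}$ and $|\nabla\chi_\varepsilon|\le C/\varepsilon$. By (5), for small $\varepsilon$ the right side is bounded by $C_z\int_{\delta\le\varepsilon}|F|\,dA$, which tends to $0$. Hence $PF=F$.

*Weighted bounds.* Extend functions by zero outside $D$. Summing over dyadic annuli gives $|\mathcal Cg|\le C\,Mg$ on $D$, which settles $\mathcal C$.

Since $\partial D$ is $C^2$, there is $c>0$ such that, for all $z,\zeta\in D$, the set $D\cap B(z,\rho)$ contains a disc of radius $2c\rho$. Each $\xi$ in the concentric disc of radius $c\rho$ satisfies $c\rho\le\delta(\xi)\le2\rho$, and both $z$ and $\zeta$ lie in $B_\xi:=B(\xi,2\delta(\xi)/c)$. So (4) gives
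$$|K(z,\zeta)|\le C\int_D\delta(\xi)^{-4}\,\mathbf 1_{B_\xi}(z)\,\mathbf 1_{B_\xi}(\zeta)\,dA(\xi).$$
Therefore
$$\int_D|Pg|\,|\phi|\,dA\le C\int_DMg\,M\phi\,dA\le C\|g\|_{L^p(\omega)}\|\phi\|_{L^{p'}(\omega^{1-p'})},$$
and duality finishes the proof. ∎

**Proof of Theorem C.** By Lemma 4 on slices, every $P_j$ and $\mathcal C_j$ is bounded on $X=L^p(\Omega,\mu)$.

We also have $X\subset L^1(\Omega)$. Indeed, $v\mapsto\int_{D_j}|v|\,dA(z_j)$ is dominated by $CM_jv$, so it preserves $X$. Applying this for every $j$ shows that the constant $\|v\|_{L^1}$ belongs to $X$, and so is finite.

Define
$$u_0=0,\qquad u_k=\mathcal C_kf_k-P_k(\mathcal C_kf_k-u_{k-1})\quad(1\le k\le d),\qquad T_cf=u_d .$$
When expanded, this is Li's formula [L, (2.14)]. The norm bound is immediate.

Let $f$ be closed. We show by induction that $\bar\partial_ju_k=f_j$ for all $j\le k$. The case $j=k$ is clear. For $j<k$, apply Lemma 1 with $a=\mathcal C_kf_k$ and $b=u_{k-1}$, and with $(z_k,z_j)$ in place of $(w_1,w_2)$. Thus $\bar\partial T_cf=f$.

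Finally let $f\in L^2(\Omega)$, so that every $u_k\in L^2(\Omega)$. Let $F\in L^2(\Omega)$ be holomorphic. Each $P_k$ is self-adjoint and fixes $F$, so
$$\langle u_d,F\rangle=\langle u_{d-1},F\rangle=\dots=\langle u_0,F\rangle=0 .$$
Hence, for closed $f$, $T_cf$ is the canonical solution. ∎
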